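\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\textup{i}}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\MA}{\mathcal{A}}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\MV}{\mathcal{V}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\im}{Im}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity of transcendental carpet Julia sets]{Quasisymmetric rigidity of transcendental carpet Julia sets of positive area}
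\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every quasisymmetric homeomorphism between Sierpi\'nski carpet Julia sets of postcritically finite trigonometric polynomials is the restriction of a Euclidean similarity. This extends the rigidity theorem of Bonk, Lyubich and Merenkov from rational maps to a class of transcendental entire functions whose carpets have positive area. Two such carpets are quasisymmetrically equivalent if and only if the functions have conjugate iterates. The main step is to show that a quasiconformal map between the Julia sets is conformal almost everywhere on them, although it is not assumed to respect the dynamics.
\end{abstract}

\subjclass[2020]{Primary: 37F10; Secondary: 30C62, 30L10, 37F31}
\keywords{Julia set; Sierpi\'nski carpet; quasisymmetric rigidity; transcendental entire function; Schottky set}

\maketitle

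\section{Introduction}

\subsection{Backgrounds}

A \emph{Sierpi\'nski carpet}, or simply a \emph{carpet}, is a nowhere dense set obtained from the Riemann sphere $\EC$ by deleting a sequence of Jordan domains whose closures are pairwise disjoint and whose spherical diameters tend to zero. We call these domains the \emph{holes} of the carpet. Whyburn proved that there is only one carpet up to homeomorphism \cite{Why58}.

Quasisymmetric maps distinguish much more. A homeomorphism $h$ between subsets of $\EC$ is \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that
\[
\frac{\sigma(h(x),h(y))}{\sigma(h(x),h(z))}\leq \eta\Big(\frac{\sigma(x,y)}{\sigma(x,z)}\Big)
\]
for all distinct $x,y,z$, where $\sigma$ is the chordal metric. Bonk, Kleiner and Merenkov proved that quasisymmetric maps between round carpets of zero area are M\"obius transformations \cite{BKM09}. Bonk and Merenkov proved that the quasisymmetries of the standard square carpet are isometries \cite{BM13}. In complex dynamics, the basic result is due to Bonk, Lyubich and Merenkov \cite{BLM16}: a quasisymmetric map between carpet Julia sets of postcritically finite rational maps is the restriction of a M\"obius transformation, possibly reversing orientation. For the quasisymmetric geometry of more general rational Julia sets, see \cite{QYZ19} and \cite{LN26}.

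Carpets also occur as Julia sets of transcendental entire functions, once the point $\infty$ is added. Examples were given by Morosawa \cite{Mor99}, and Su and Yang found many of them in sine and cosine families \cite{SY26}. One is led to ask whether the theorem of Bonk, Lyubich and Merenkov holds for transcendental functions. As far as we know, this has been open for every transcendental carpet.

The obstacle is area. The carpets in the three rigidity theorems above have zero area, and this is essential: a round carpet of positive area always has non-M\"obius quasisymmetric maps onto other round carpets \cite{BKM09}. The proof in \cite{BLM16} also uses Merenkov's local rigidity of Schottky maps \cite{Mer14}, which assumes porosity. On the other hand, McMullen proved that Julia sets in the sine family have positive area \cite{McM87}. By a theorem of Aspenberg and Bergweiler \cite{AB12}, so do the Julia sets of all the functions considered below.

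In this paper we answer the question affirmatively for trigonometric polynomials.

\subsection{Main results}

By a \emph{trigonometric polynomial} we mean an entire function
\begin{equation}\label{equ:trig}
f(z)=\sum_{j=-m}^{n}a_je^{\ii jz},\qquad\text{where } m,n\geq 1 \text{ and } a_{-m}a_n\neq 0.
\end{equation}
It has finitely many critical values and no finite asymptotic values. We write $F(f)$ and $J(f)$ for its Fatou and Julia sets, and put $\hJ(f):=J(f)\cup\{\infty\}$. The \emph{postcritical set} $\MP(f)$ is the closure in $\C$ of the forward orbits of the critical values. We call $f$ \emph{postcritically finite} if $\MP(f)$ is finite, and \emph{subhyperbolic} if $\MP(f)\cap F(f)$ is compact and $\MP(f)\cap J(f)$ is finite. A \emph{similarity} is a map $z\mapsto az+b$ or $z\mapsto a\overline z+b$ with $a\neq0$.

\begin{thm}\label{thm:rigid}
Let $f$ and $g$ be postcritically finite trigonometric polynomials such that $\hJ(f)$ and $\hJ(g)$ are carpets. Then every quasisymmetric homeomorphism from $\hJ(f)$ onto $\hJ(g)$ is the restriction of a similarity.
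\end{thm}

As a consequence, the quasisymmetric type of the carpet determines the dynamics.

\begin{cor}\label{cor:class}
Let $f$ and $g$ be as in Theorem \ref{thm:rigid}. Then $\hJ(f)$ and $\hJ(g)$ are quasisymmetrically equivalent if and only if $f^{\circ n}$ and $g^{\circ n}$ are conjugate by a similarity for some $n\geq1$.
\end{cor}

For integers $k\geq1$ and $d\geq2$, the function $k\pi\sin^dz$ is postcritically finite, and its Julia set is a carpet by \cite[Corollary 1.2]{SY26}.

\begin{cor}\label{cor:sine}
The carpet Julia sets of the functions $k\pi\sin^dz$, where $k\geq1$ and $d\geq2$, are pairwise quasisymmetrically inequivalent.
\end{cor}

The quasisymmetry groups of the rational carpets in \cite{BLM16} are finite. Ours contain the translation by $2\pi$, and they are as small as this allows.

\begin{thm}\label{thm:group}
Let $f$ be a subhyperbolic trigonometric polynomial such that $\hJ(f)$ is a carpet. Then the translations by $2\pi\Z$ form a subgroup of finite index in the group of quasisymmetric self-homeomorphisms of $\hJ(f)$.
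\end{thm}

The following theorem replaces the zero area hypothesis in the proofs. It is local, and the Julia sets need not be carpets.

\begin{thm}\label{thm:conformal}
Let $f$ and $g$ be subhyperbolic trigonometric polynomials with non-empty Fatou sets. Let $h:\Omega\to\C$ be a quasiconformal embedding of a domain $\Omega\subset\C$ such that $h^{-1}(J(g))=\Omega\cap J(f)$. Then $\overline\partial h=0$ almost everywhere on $\Omega\cap J(f)$.
\end{thm}

For a quasiconformal \emph{conjugacy}, conformality on the escaping set follows from Rempe's theorem on invariant line fields \cite{Rem09}. Here there is no invariant line field to work with, and we use the sizes of the disks in the Fatou set instead. Near a density point of $J(f)$, in suitable rescaled coordinates $X+\ii Y$, the largest such disks have radius about $\exp(-Me^{X}|\sin Y|)$, where $M$ is large. A quasiconformal map changes this exponent by at most a bounded factor. A linear map which preserves $e^X|\sin Y|$ up to a bounded factor is a similarity, so the derivative of $h$ is conformal.

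After this we follow the plan of \cite{BLM16}: make the holes round, blow up to get a functional equation, and deduce that the map is a rotation on the boundary of each hole. Since our carpets are not porous, we replace the results of \cite{Mer14} by a compactness argument along one boundary circle. We do not know whether Theorem \ref{thm:rigid} holds for all postsingularly finite entire functions. The proof of Theorem \ref{thm:conformal} uses the exponential form of \eqref{equ:trig}.

\medskip
In \S\ref{sec:geometry} we collect estimates for the Julia sets. In \S\ref{sec:conformal} we prove Theorem \ref{thm:conformal}. In \S\ref{sec:round} we pass to round carpets, prove Theorem \ref{thm:group} and study local symmetries close to the identity. Theorem \ref{thm:rigid} and its corollaries are proved in \S\ref{sec:rigid}.

\section{Julia sets of trigonometric polynomials}\label{sec:geometry}

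In this section we estimate the sizes of the disks in the Fatou set and show that the holes of a carpet Julia set have uniform geometry.

We write $B(z,r)$ for a Euclidean disk and $\D:=B(0,1)$. Diameters and distances are Euclidean, and $a\asymp b$ means that $a/b$ lies between two positive constants. Quasiconformal maps preserve orientation. We use their standard compactness, quasisymmetry, H\"older and area distortion properties freely (see \cite{AIM09}).

\subsection{Disks in the Fatou set}

Let $f$ be as in \eqref{equ:trig}. The sets $F(f)$ and $J(f)$ are invariant under translation by $2\pi$. Uniformly in the real part of $z$, we have
\begin{equation}\label{equ:asymp}
f(z)=a_\nu e^{\ii\nu z}(1+o(1))\quad\text{and}\quad f'(z)/f(z)\to\ii\nu,
\end{equation}
where $\nu=-m$ as $\im z\to+\infty$ and $\nu=n$ as $\im z\to-\infty$. All inverse branches of all iterates of $f$ exist on any simply connected domain disjoint from $\MP(f)$.

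A \emph{Fatou disk} is an open round disk contained in $F(f)$. For $E\subset\C$, let $\iota_f(E)$ be the supremum of the radii of the Fatou disks contained in $E$. Recall that $F(f)$ is dense if it is non-empty.

\begin{lem}\label{lem:disks}
If $F(f)\neq\emptyset$, then there is $A\geq1$ such that
\begin{enumerate}
\item $\dist(w,J(f))\leq Ae^{-|\im w|}$ for all $w\in\C$; and
\item $\iota_f(B(w,A))\geq e^{-A|\im w|}$ whenever $|\im w|\geq A$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a point $p\in J(f)$ and a Fatou disk $B_0$. Let $|\im w|$ be large. By \eqref{equ:asymp}, we have $|f'|\asymp|f(w)|$ on $B(w,8)$, and $f(B(w,7))$ contains the annulus $\{|f(w)|/2<|z|<2|f(w)|\}$. This annulus contains translates of $p$ and of $B_0$ by elements of $2\pi\Z$. Pulling back the translate of $B_0$ gives a Fatou disk of radius $\asymp1/|f(w)|$ in $B(w,8)$, which proves (b).

Pulling back the translate of $p$ shows that $B(w,7)$ meets $J(f)$. Hence $\dist(\cdot,J(f))$ is bounded on $\C$. For a large constant $C$ and large $|\im w|$, the image of $B(w,C/|f(w)|)$ therefore meets $J(f)$. Since $|\nu|\geq1$, this proves (a).
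\end{proof}

\begin{lem}\label{lem:doubling}
If $f$ is subhyperbolic, then there is $\eta\in(0,1)$ with the following property. If $z\in J(f)$, $j\geq0$ and $f^{\circ j}(B(z,r))\subset B(f^{\circ j}(z),\eta)$, then $f^{\circ j}(B(z,2r))\subset B(f^{\circ j}(z),1)$.
\end{lem}

\begin{proof}
Choose $\delta\leq1$ such that every disk $B(w,\delta)$ with $w\in J(f)$ contains at most one point of $\MP(f)$ and no point of $\MP(f)\cap F(f)$. Let $w=f^{\circ j}(z)$, and let $W$ be the component of $f^{-j}(B(w,\delta))$ containing $z$. By induction on $j$, the domain $W$ is simply connected, and $f^{\circ j}:W\to B(w,\delta)$ is proper with at most one critical point, which lies in $J(f)$.

An orbit in $J(f)$ cannot pass from a critical point to the same critical value twice, since it would then contain a superattracting cycle. Hence the degree of $f^{\circ j}|_W$ is bounded in terms of $f$. It follows that the hyperbolic diameter of $B(z,r)$ in $W$ tends to zero with $\eta$, uniformly in $z$, $r$ and $j$. By Koebe's theorem, $B(z,2r)\subset W$ when $\eta$ is small.
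\end{proof}

\subsection{Geometry of the holes}

A family of Jordan domains is \emph{uniformly relatively separated} if there is $s>0$ such that $\dist(V,V')\geq s\min\{\diam V,\diam V'\}$ for all distinct members $V,V'$. The next lemma is proved by the same blow-up method as its rational counterpart in \cite{BLM16}.

\begin{lem}\label{lem:holes}
Let $f$ be subhyperbolic and suppose that $\hJ(f)$ is a carpet. Let $U$ be a hole of period $p$.
\begin{enumerate}
\item Every hole is bounded, and its boundary contains no critical point and no point of $\MP(f)$.
\item For $z\in\partial U$ and small $r>0$, there is $j$ such that $f^{\circ pj}$ is univalent on $B(z,2r)$ and $r|(f^{\circ pj})'(z)|\asymp1$.
\item The holes are bounded by uniform quasicircles and are uniformly relatively separated.
\item There are $\kappa>0$ and a function $\omega$, with $\omega(\tau)\to0$ as $\tau\to0$, such that the following hold for $z\in\partial U$ and small $r>0$. The disk $B(z,r)$ contains the closures of three holes of diameter at least $\kappa r$. The holes of diameter at most $\tau r$ which meet $B(z,r)$ have total area at most $\omega(\tau)r^2$.
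\end{enumerate}
The constants and the meaning of ``small'' do not depend on $z$.
\end{lem}

\begin{proof}
(a) If a hole $V$ is unbounded, then the closures of $V$ and $V+2\pi$ share the point $\infty$, so $V=V+2\pi$. Then $V$ contains a $2\pi$-periodic curve. By Lemma \ref{lem:disks}(a) there are points of $J(f)$ above and below this curve. This makes $\infty$ a cut point of a carpet, which is impossible.

Thus $f$ maps holes properly onto holes. The preimage of a hole $V'$ consists of finitely many holes modulo $2\pi$. So $f^{-1}(\partial V')$ is a locally finite union of disjoint Jordan curves, each bounding a hole. Such a set contains no critical point, since near a critical point it would be a star with at least four arms. Every point of $\MP(f)\cap J(f)$ is an iterated image of a critical point, so it does not lie on the boundary of a hole either.

(b) The set $\MP(f)$ is compact and forward invariant, and it has at least two points. The map $f$ strictly expands the hyperbolic metric of $\C\setminus\MP(f)$. By (a), the expansion is uniform on the compact orbit of $\partial U$. Put $\delta=\dist(\partial U,\MP(f))$, and take the largest $j$ with $r|(f^{\circ pj})'(z)|\leq\delta/8$. Now apply Koebe's one-quarter theorem to the inverse branch on $B(f^{\circ pj}(z),\delta)$.

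(c) Let $I$ be a short arc of $\partial U$. Apply (b) at one of its endpoints, with $r$ a large fixed multiple of $\diam I$. Then $I$ is mapped with bounded distortion onto an arc of $\partial U$ whose diameter is bounded below and is at most $\frac12\diam U$. The endpoints of such an arc are a definite distance apart. Hence $\diam I$ is comparable to the distance between the endpoints of $I$, and $\partial U$ is a quasicircle.

By \cite{EL92} every hole is eventually periodic. By subhyperbolicity the periodic holes are attracting, so they meet $\MP(f)$. Let $\MV_0$ be the finite set of holes meeting $\MP(f)$, and let $\MV_1$ be the set of holes whose images belong to $\MV_0$. Modulo $2\pi$ the set $\MV_1$ is finite, and by (a) its members are quasidisks. For $W\in\MV_1$ choose a Jordan domain $N_W\supset\overline W$, compatibly with the translations, such that $N_W\setminus W$ is disjoint from $\MP(f)$.

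Let $V$ be any hole, and let $j\geq0$ be minimal with $W:=f^{\circ j}(V)\in\MV_1$. If $j\geq1$, then $W\notin\MV_0$. So in all cases there is a univalent branch $\chi$ of $f^{-j}$ on $N_W$ with $\chi(W)=V$. By Koebe's theorem, $\chi/\diam V$ is uniformly bi-Lipschitz on a fixed neighborhood of $\overline W$. Hence $\partial V$ is a uniform quasicircle.

Suppose that $V'\neq V$, $\diam V'\geq\diam V$ and $\dist(V,V')=\varepsilon\diam V$ with $\varepsilon$ small. Apply $\chi^{-1}$ to an arc of $V'$ which starts near $V$ and has diameter comparable to $\diam V$. We obtain a hole $W'\neq W$ of definite diameter with $\dist(W,W')=O(\varepsilon)$. Only finitely many holes of definite diameter meet a bounded neighborhood of $W$, and their closures are disjoint. Hence $\varepsilon$ is bounded below.

(d) By compactness, every disk of a fixed radius centered on $\partial U$ contains the closures of three holes of definite diameter. In a fixed bounded set, the total area of the holes of diameter at most $\tau$ tends to zero with $\tau$. Both assertions now follow from (b) and Koebe's theorem.
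\end{proof}

\section{Conformality on the Julia set}\label{sec:conformal}

In this section we attach a harmonic function to a sequence of rescalings of a Julia set, and use it to prove Theorem \ref{thm:conformal}. Throughout, $f$ and $g$ are subhyperbolic trigonometric polynomials with non-empty Fatou sets.

\subsection{Profiles}

For points $z_k\in\C$ and radii $r_k>0$, put
\[
D_k(\zeta,t):=\log\frac{r_k}{\iota_f\big(B(z_k+r_k\zeta,\,r_kt)\big)},\qquad \zeta\in\C,\ t>0.
\]

\begin{defi}[Profile]
A harmonic function $u\not\equiv0$ on $\C$ is a \emph{profile} of $(z_k,r_k)$ for $f$ if there are numbers $M_k\to\infty$ and $C\geq1$ with the following property. For every $\zeta$ with $u(\zeta)\neq0$ and every sufficiently small $t>0$,
\[
C^{-1}M_k|u(\zeta)|\leq D_k(\zeta,t)\leq CM_k|u(\zeta)|\qquad\text{for all large }k.
\]
We call $u$ \emph{affine} if $u(\zeta)=\im(a\zeta+b)$, and \emph{exponential} if $u(\zeta)=\im(be^{\alpha\zeta})$ with $\alpha b\neq0$.
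\end{defi}

The constant $C$ does not depend on $\zeta$. For this reason profiles are quasiconformal invariants up to a bounded factor.

\begin{lem}\label{lem:compare}
Let $u$ be a profile of $(z_k,r_k)$ for $f$, and let $v$ be a profile of $(z_k',r_k')$ for $g$. Let $h$ be a $K$-quasiconformal map which takes points of $J(f)$ to $J(g)$ and points of $F(f)$ to $F(g)$ wherever it is defined and finite. Suppose that
\[
h_k(\zeta):=\big(h(z_k+r_k\zeta)-z_k'\big)/r_k'
\]
converges locally uniformly on a domain $O$ to an embedding $L:O\to\C$. Then $|v\circ L|\asymp|u|$ on $O$.
\end{lem}

\begin{proof}
We use primes for the quantities attached to $g$. Let $\zeta\in O$ satisfy $u(\zeta)\neq0$ and $v(L\zeta)\neq0$. Choose $t'$ small, and then $t$ so small that $h_k(B(\zeta,t))\subset B(L\zeta,t')$ for large $k$. The maps $h_k^{-1}$ are uniformly H\"older with exponent $1/K$ near $L\zeta$. So the image of a disk of radius $\varrho$ in $B(\zeta,t)$ contains a disk of radius $c\varrho^K$, where $c>0$ does not depend on $k$. Therefore
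\[
D_k'(L\zeta,t')\leq KD_k(\zeta,t)+O(1)\qquad\text{as }k\to\infty.
\]
The same argument applies to the inverse maps. Hence there is $C_1$, independent of $\zeta$, such that
\[
C_1^{-1}M_k|u(\zeta)|\leq M_k'|v(L\zeta)|\leq C_1M_k|u(\zeta)|\qquad\text{for all large }k.
\]
One value of $\zeta$ shows that $M_k'/M_k$ has a finite positive limit along a subsequence. This gives the assertion on a dense subset of $O$, and hence on $O$.
\end{proof}

\begin{lem}\label{lem:profile}
Let $\Phi_k(\zeta)=f^{\circ n_k}(z_k+r_k\zeta)$ with $n_k\geq0$, and let $\rho_k,M_k$ be positive numbers with $\rho_k\to\infty$ and $\rho_k=O(M_k)$. Suppose that, locally uniformly on $\C$, the functions $\Phi_k'/\rho_k$ converge to a function without zeros and $\im\Phi_k/M_k\to u\not\equiv0$. Then $u$ is a profile of $(z_k,r_k)$.
\end{lem}

\begin{proof}
Let $u(\zeta)\neq0$. For small $t$ and large $k$, the map $\Phi_k$ is univalent on $B(\zeta,2t)$, and there
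\[
\tfrac12M_k|u(\zeta)|\leq|\im\Phi_k|\leq2M_k|u(\zeta)|.
\]
The set $E_k=\Phi_k(B(\zeta,t))$ contains $B(\Phi_k(\zeta),A)$ for large $k$. By Lemma \ref{lem:disks},
\[
\tfrac12M_k|u(\zeta)|-\log A\leq-\log\iota_f(E_k)\leq2AM_k|u(\zeta)|.
\]
The complete invariance of $F(f)$ and Koebe's theorem give
\[
D_k(\zeta,t)=\log\rho_k-\log\iota_f(E_k)+O(1).
\]
Since $\log\rho_k=o(M_k)$, the lemma follows.
\end{proof}

We call a point $z\in J(f)$ \emph{flat} if $\iota_f(B(z,r))=o(r)$ as $r\to0$. Every Lebesgue density point of $J(f)$ is flat.

\begin{lem}\label{lem:flat}
Let $z\in J(f)$ be flat.
\begin{enumerate}
\item Every sequence $r_k\to0$ has a subsequence along which $(z,r_k)$ has an affine or an exponential profile.
\item There is a sequence $r_k\to0$ such that $(z,r_k)$ has an exponential profile.
\end{enumerate}
\end{lem}

\begin{proof}
We pass to subsequences without further mention. Write $\Phi_{j,k}(\zeta)=f^{\circ j}(z+r_k\zeta)$.

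\medskip
\textit{Step 1. Passing far from the real axis.}
Suppose that $m_k\geq0$ are integers such that $w_k:=f^{\circ m_k}(z)$ satisfies $|\im w_k|\to\infty$ and $c_k:=\Phi_{m_k,k}'(0)$ is bounded. Since $\MP(f)$ is bounded, the branch of $f^{-m_k}$ taking $w_k$ to $z$ is univalent on $B(w_k,|w_k|/2)$. Hence $c_k\neq0$, and by Koebe's theorem $\Phi_{m_k,k}'/c_k\to1$ locally uniformly on $\C$.

We may assume that $\im w_k$ has constant sign. With $\nu$ as in \eqref{equ:asymp}, put $b_k=f(w_k)$ and $\alpha_k=\ii\nu c_k$, and assume that $\alpha_k\to\alpha$. By \eqref{equ:asymp}, the maps $\Phi_k:=\Phi_{m_k+1,k}$ satisfy
\begin{equation}\label{equ:model}
\Phi_k(\zeta)=b_k\big(e^{\alpha\zeta}+o(1)\big),\qquad \Phi_k'(\zeta)=\alpha_kb_k\big(e^{\alpha\zeta}+o(1)\big)
\end{equation}
locally uniformly on $\C$. Note that $b_k\to\infty$.

Suppose in addition that $\rho_k:=|\alpha_kb_k|\to\infty$. If $\alpha\neq0$, then Lemma \ref{lem:profile} with $M_k=|b_k|$ gives an exponential profile. If $\alpha=0$, then $\Phi_k(\zeta)=b_k+\alpha_kb_k(\zeta+o(1))$, and Lemma \ref{lem:profile} with $M_k=\max\{\rho_k,|\im b_k|\}$ gives an affine profile.

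\medskip
\textit{Step 2. Proof of (a).}
Since $F(f)$ is open and dense, flatness has the following consequence:
\begin{equation}\label{equ:nolimit}
\text{no sequence }\Phi_{j_k,k}-2\pi l_k\text{ with }l_k\in\Z\text{ has a non-constant limit on }\D.
\end{equation}
Let $\eta$ be as in Lemma \ref{lem:doubling}. Let $j_k$ be the smallest $j$ such that $\Phi_{j,k}(\D)\not\subset B(f^{\circ j}(z),\eta)$. It exists because $z\in J(f)$, and it is positive for large $k$. Put $m_k=j_k-1$ and $w_k=f^{\circ m_k}(z)$.

Suppose that $\im w_k$ is bounded. By Lemma \ref{lem:doubling}, suitable translates $\Phi_{m_k,k}-2\pi l_k$ converge on $B(0,2)$. The limit is non-constant, by the choice of $j_k$ and because $f'$ is bounded on horizontal strips. This contradicts \eqref{equ:nolimit}. So we may assume that $|\im w_k|\to\infty$. We have $|c_k|\leq\eta$ by the Schwarz lemma, and thus \eqref{equ:model} holds. By the choice of $j_k$, the numbers $|\alpha_kb_k|$ are bounded below.

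If $|\alpha_kb_k|\to\infty$, then Step 1 gives the profile. Otherwise we may assume that $\alpha_kb_k$ has a finite non-zero limit. Then $\alpha=0$ and $\Phi_{j_k,k}(\zeta)=b_k+\alpha_kb_k\zeta+o(1)$, so \eqref{equ:nolimit} forces $|\im b_k|\to\infty$. Now Step 1 applies with $j_k$ in place of $m_k$. The new numbers $c_k$ are bounded above and below, so we obtain an exponential profile.

\medskip
\textit{Step 3. Proof of (b).}
By Step 2 there are $m_k\geq1$ with $|\im f^{\circ m_k}(z)|\to\infty$. Take the new radii $r_k=1/|(f^{\circ m_k})'(z)|$, so that $|c_k|=1$. Step 1 gives an exponential profile. It also shows that, for each $T$, the map $f^{\circ m_k}$ is injective on $B(z,Tr_k)$ when $k$ is large. As $f$ has period $2\pi$, this implies $r_k\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conformal}}

\begin{proof}[Proof of Theorem \ref{thm:conformal}]
Almost every $x\in\Omega\cap J(f)$ is a density point of $J(f)$ at which $h$ has an invertible derivative $L$. Fix such a point. Then $x$ is flat for $f$, and by differentiability $h(x)$ is flat for $g$. By Lemma \ref{lem:flat}, there is a sequence $r_k\to0$ such that $(x,r_k)$ has an exponential profile $u(\zeta)=\im(be^{\alpha\zeta})$ and $(h(x),r_k)$ has an affine or exponential profile $v$. Lemma \ref{lem:compare} gives
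\[
|v\circ L|\asymp|u|\qquad\text{on }\C.
\]
Since $u$ has exponential growth, $v$ is not affine. So $v(\zeta)=\im(b'e^{\alpha'\zeta})$. Define real affine functions $X,Y,X',Y'$ of $\zeta$ by
\[
X+\ii Y=\alpha\zeta+\log b,\qquad X'+\ii Y'=\alpha'L\zeta+\log b'.
\]
Then
\[
e^{X}|\sin Y|\asymp e^{X'}|\sin Y'|\qquad\text{on }\C.
\]
The two sides have the same zeros, so $Y'=\pm Y+l\pi$ for some $l\in\Z$. Consequently $X-X'$ is bounded, and hence constant. Thus $\alpha'L\zeta$ equals $\alpha\zeta$ or $\overline{\alpha\zeta}$ identically. Since $L$ preserves orientation, it is complex linear.
\end{proof}

Profiles also distinguish $\infty$ from the finite points.

\begin{lem}\label{lem:infinity}
Let $h:\EC\to\EC$ be quasiconformal with $h(\hJ(f))=\hJ(g)$. Then $h(\infty)=\infty$.
\end{lem}

\begin{proof}
Suppose that $y=h(\infty)$ is finite. Given any sequence $r_k\to0$, choose real numbers $R_k\to+\infty$ with $|h(R_k)-y|=r_k$. Along a subsequence, the maps $(h(R_k\zeta)-y)/r_k$ converge to a quasiconformal map $L$ of $\EC$ with $L(\infty)=0$ and $L(0)=\infty$. By Lemma \ref{lem:disks}(a), the sets $\hJ(f)/R_k$ converge to $\EC$ in the Hausdorff metric. Hence so do the sets $(\hJ(g)-y)/r_k$. This shows that $y$ is flat.

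By Lemma \ref{lem:flat}(a), we may assume that $(y,r_k)$ has a profile $v$. By Lemma \ref{lem:profile} with $n_k=0$, the sequence $(0,R_k)$ has the profile $\im\zeta$. Lemma \ref{lem:compare} gives $|v(L\zeta)|\asymp|\im\zeta|$ on $\C\setminus\{0\}$. This is impossible, because the left side stays bounded as $\zeta\to\infty$.
\end{proof}

\section{Round carpets of positive area}\label{sec:round}

In this section $f$ is a subhyperbolic trigonometric polynomial and $\hJ(f)$ is a carpet. We make the holes round, prove Theorem \ref{thm:group}, and show that a local symmetry close to the identity fixes an arc of the boundary of a hole.

\subsection{Uniformization}

We need two results of Bonk \cite[Theorem 1.1 and Proposition 5.1]{Bon11}.

\begin{thm}[Bonk]\label{thm:Bonk}
Let $T\subset\EC$ be a carpet whose holes are bounded by uniform quasicircles.
\begin{enumerate}
\item If the holes are uniformly relatively separated, then some quasiconformal map of $\EC$ takes all of them to round disks.
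\item Every quasisymmetric embedding $T\to\EC$ extends to a homeomorphism $h$ of $\EC$ such that $h$ or $\overline h$ is quasiconformal.
\end{enumerate}
\end{thm}

The hypotheses can be expressed by cross-ratios (see \cite[\S4]{Bon11}), so it does not matter whether the Euclidean or the chordal metric is used. By Lemma \ref{lem:holes}(c), they hold for $\hJ(f)$.

A \emph{Schottky set} is the complement in $\EC$ of at least three pairwise disjoint open round disks. Its \emph{reflection group} is generated by the reflections in their boundaries. The next two lemmas are small adaptations of arguments in \cite{BKM09}.

\begin{lem}\label{lem:Mobius}
Let $\psi:\EC\to\EC$ be a quasiconformal map which takes a Schottky set $T$ onto a Schottky set and is conformal almost everywhere on $T$. Then $\psi|_T$ is the restriction of a M\"obius transformation.
\end{lem}

\begin{proof}
By \cite[\S5]{BKM09}, a quasisymmetric map between Schottky sets has a quasiconformal extension to $\EC$ which conjugates the reflections in corresponding boundary circles. Let $\Psi$ be this extension of $\psi|_T$. The derivatives of $\Psi$ and $\psi$ agree almost everywhere on $T$. By equivariance, $\Psi$ is conformal almost everywhere on each image of $T$ under the reflection group.

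Every other point lies in a sequence of reflected complementary disks with diameters tending to zero (see \cite[\S3]{BKM09}), and $\Psi$ maps these disks to round disks. If $\Psi$ has an invertible derivative at such a point, then this derivative maps a round disk to a round disk, so it is conformal. Hence $\Psi$ is conformal almost everywhere, and it is a M\"obius transformation.
\end{proof}

\begin{lem}\label{lem:beta}
There is a quasiconformal map $\beta$ of $\EC$ which fixes $\infty$, takes all holes of $\hJ(f)$ to round disks, and is conformal almost everywhere on $J(f)$.
\end{lem}

\begin{proof}
Let $\beta_0$ be given by Theorem \ref{thm:Bonk}(a), and put $T=\beta_0(\hJ(f))$. Push the standard conformal structure forward to $T$ by $\beta_0$. Spread it over the images of $T$ under the reflection group, which overlap only along circles, and use the standard structure elsewhere. The resulting structure is bounded and invariant under the group. Let $\beta_1$ be a quasiconformal map which straightens it and takes $\beta_0(\infty)$ to $\infty$. Then $\beta_1$ conjugates each generating reflection to an anticonformal involution which fixes a curve, that is, to a reflection in a circle. So $\beta=\beta_1\circ\beta_0$ has the required properties.
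\end{proof}

From now on we fix $\beta$ and put $S:=\beta(J(f))$.

\subsection{Proof of Theorem \ref{thm:group}}

\begin{proof}[Proof of Theorem \ref{thm:group}]
By Theorem \ref{thm:Bonk}(b), the quasisymmetries of $\hJ(f)$ which extend quasiconformally form a subgroup of index at most two. Conjugate this subgroup by $\beta$. By Theorem \ref{thm:conformal} and Lemmas \ref{lem:infinity} and \ref{lem:Mobius}, we obtain a group $G$ of complex affine maps preserving $S$.

The element of $G$ corresponding to $z\mapsto z+2\pi$ fixes no point of $S$ and no hole, so it is a translation $z\mapsto z+\lambda$. Thus the holes of $S$ have diameter at most $|\lambda|$, and $G$ consists of isometries.

Fix a hole $D$ of $S$. We have $\beta(z+2\pi)=\beta(z)+\lambda$ on $J(f)$, and $\beta$ is quasisymmetric on $\C$. So the holes $\beta^{-1}(\gamma(D))$, $\gamma\in G$, have diameters bounded below. By Lemma \ref{lem:holes}(c) they contain disks of a definite radius, and by Lemma \ref{lem:disks}(a) these disks lie in a horizontal strip. Hence the $G$-orbit of $D$ is finite modulo $\lambda\Z$.

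The stabilizer of $D$ consists of rotations about its center. It acts freely on the other holes and preserves their radii and their distances from $D$, so it is finite. Therefore $\lambda\Z$ has finite index in $G$.
\end{proof}

\subsection{Local symmetries close to the identity}

A \emph{local symmetry} of a closed set $E\subset\C$ is a quasiconformal embedding $\psi:\Omega\to\C$ with $\psi^{-1}(E)=\Omega\cap E$. By Theorem \ref{thm:conformal} and Lemma \ref{lem:beta}, every local symmetry of $S$ is conformal almost everywhere on $\Omega\cap S$. For such a map put
\[
\Delta_\psi(z,r):=\frac1r\sup\big\{|\psi(w)-w|:w\in S\cap B(z,r)\big\}.
\]

Fix a periodic hole $U$ of $\hJ(f)$, and let $\Gamma$ be the circle $\beta(\partial U)$. The map $\beta$ is quasisymmetric on $\C$, and
\[
\frac{\area\beta(E)}{\area\beta(B)}\leq C\Big(\frac{\area E}{\area B}\Big)^{a}
\]
for all disks $B$ and measurable sets $E\subset B$, with constants $C,a>0$. Hence parts (c) and (d) of Lemma \ref{lem:holes} hold for $S$ and $\Gamma$. Let $s\leq1$, $\kappa$ and $\omega$ be the corresponding data, and put $\varepsilon:=s\kappa/4$.

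\begin{lem}\label{lem:stable}
For every $K\geq1$ there is $R>4$ with the following property. Let $z\in\Gamma$ and $0<r\leq1/R$, and let $\psi$ be a $K$-quasiconformal local symmetry of $S$ on $B(z,Rr)$. If $\Delta_\psi(z,r)\leq\varepsilon$, then
\[
|\psi(w)-w|\leq\varepsilon r/2\qquad\text{for all }w\in S\cap B(z,4r).
\]
\end{lem}

\begin{proof}
Suppose that there are counterexamples with $R_k\to\infty$. Rescale $B(z_k,r_k)$ to $\D$. We obtain sets $S_k$ containing $0$, and $K$-quasiconformal local symmetries $\psi_k$ of $S_k$ on $B(0,R_k)$.

The disk $\D$ contains the closures of three holes of $S_k$ of diameter at least $\kappa$. The map $\psi_k$ takes each of them to a hole and moves its boundary by at most $\varepsilon$. The image hole has diameter at least $\kappa/2$ and lies at distance less than $s\kappa/2$ from the original one. Hence $\psi_k$ preserves each of the three holes. Along a subsequence, $\psi_k$ therefore converges locally uniformly to a quasiconformal homeomorphism $\psi$ of $\C$. We may also assume that the three holes converge, and that $S_k\cup\{\infty\}$ converges in the Hausdorff metric to a set $T$.

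Each component of $\EC\setminus T$ is a limit of holes, so it is a disk or a half-plane. Thus $T$ is a Schottky set, and $\psi(T)=T$. We claim that for each $\varrho>0$,
\begin{equation}\label{equ:area}
\area\big((T\setminus S_k)\cap B(0,\varrho)\big)\to0.
\end{equation}
Indeed, the holes of $S_k$ of diameter at most $\tau\varrho$ contribute at most $\omega(\tau)\varrho^2$. The other holes meeting $B(0,\varrho)$ are bounded in number. Along subsequences they converge to disks or half-planes disjoint from $T$, so their contribution tends to zero. Letting $\tau\to0$ proves \eqref{equ:area}.

The functions $\overline\partial\psi_k$ are bounded in $L^2(B(0,\varrho))$, converge weakly to $\overline\partial\psi$, and vanish almost everywhere on $S_k$. By \eqref{equ:area} and the Cauchy--Schwarz inequality, $\overline\partial\psi=0$ almost everywhere on $T$. By Lemma \ref{lem:Mobius}, $\psi$ agrees on $T$ with a M\"obius transformation. This transformation preserves three round disks with disjoint closures. After two of their boundaries are made concentric, it is a rotation preserving the third disk, so it is the identity. Hence $\psi_k(w)-w\to0$ uniformly on $S_k\cap B(0,4)$, which is a contradiction.
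\end{proof}

Let $\chi$ be a local symmetry of $J(f)$ defined near $x\in\partial U$. We call $\chi$ \emph{trivial at $x$} if $\psi=\beta\circ\chi\circ\beta^{-1}$ satisfies $\Delta_\psi(\beta(x),r)\leq\varepsilon$ for all small $r$. This depends only on the germ of $\chi$, and it implies that $\chi(x)=x$.

\begin{cor}\label{cor:trivial}
Let $\Omega$ be a neighborhood of a point $x\in\partial U$.
\begin{enumerate}
\item If $\chi_k$ are $K$-quasiconformal local symmetries of $J(f)$ on $\Omega$ which converge locally uniformly to the identity, then $\chi_k$ is trivial at $x$ for all large $k$.
\item For every local symmetry $\chi$ of $J(f)$ on $\Omega$, there is an open arc $I\subset\partial U$ containing $x$ such that $\chi$ is trivial at all points of $I$ or at none.
\end{enumerate}
\end{cor}

\begin{proof}
Put $z_0=\beta(x)$, and choose a small $\varrho\leq1$ with $B(z_0,2\varrho)\subset\beta(\Omega)$. Let $\psi$ be a local symmetry of $S$ on this disk, and let $R$ be given by Lemma \ref{lem:stable} for a bound on its dilatation. Consider the pairs $(z,r)$ with $z$ in the arc $\Gamma\cap B(z_0,\varrho)$ and $0<r\leq\varrho/R$.

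By Lemma \ref{lem:stable}, the inequality $\Delta_\psi\leq\varepsilon$ passes from such a pair $(z,r)$ to every such pair $(z',r')$ with $|z-z'|\leq r$ and $r/2\leq r'\leq2r$. Any two pairs are joined by finitely many steps of this kind. So the inequality holds for all pairs or for none, which proves (b). In (a), it holds at $(z_0,\varrho/R)$ for large $k$.
\end{proof}

\section{Rigidity of postcritically finite carpets}\label{sec:rigid}

In this section we prove Theorem \ref{thm:rigid} and its corollaries. Let $f$ and $g$ be as in that theorem. The function $\overline{g(\overline z)}$ satisfies the same hypotheses as $g$, and its Julia set is the mirror image of $J(g)$. So it suffices to treat maps which preserve orientation.

\subsection{Proof of Theorem \ref{thm:rigid}}

The holes carry B\"ottcher coordinates as in the rational case. The periodic holes are superattracting. A punctured B\"ottcher disk contains no point of $\MP(f)$, since all its points have infinite orbits. So the inverse B\"ottcher map extends to a conformal map from $\D$ onto the whole periodic hole. Pulling back, we obtain a conformal map $\D\to V$ for every hole $V$, such that $f$ is a power map in these coordinates. Their boundary values are parametrizations $e_V:\R/\Z\to\partial V$ with
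\[
f(e_V(\theta))=e_{f(V)}(d_V\theta),\qquad\text{where } d_V=\deg f|_V.
\]
We use the same notation for $g$.

\begin{lem}\label{lem:rotation}
Let $h:\C\to\C$ be quasiconformal with $h(J(f))=J(g)$. Let $V$ be a hole of $\hJ(f)$ and $V'=h(V)$. Then there is $c\in\R$ such that $h(e_V(\theta))=e_{V'}(\theta+c)$ for all $\theta$.
\end{lem}

\begin{proof}
Write $h(e_V(\theta))=e_{V'}(b_0(\theta))$, where $b_0$ is an increasing homeomorphism of $\R$ with $b_0(\theta+1)=b_0(\theta)+1$.

\medskip
\textit{Step 1. Passing to periodic holes.}
Choose $l$ such that $U=f^{\circ l}(V)$ and $U'=g^{\circ l}(V')$ are periodic. Let $N$ and $N'$ be the degrees of $f^{\circ l}|_V$ and $g^{\circ l}|_{V'}$. Let $P$ and $Q$ be the first iterates of $f$ and $g$ which fix $U$ and $U'$, and let $d,d'\geq2$ be their degrees on these holes. By Lemma \ref{lem:holes}(a), all iterates are locally conformal along the boundaries of holes.

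For $\theta\in\R$, let $h_\theta$ be the germ at $e_U(\theta)$ of $g^{\circ l}\circ h\circ f^{-l}$, with the branch which takes $e_U(\theta)$ to $e_V(\theta/N)$. Then
\[
h_\theta(e_U(\theta))=e_{U'}(b(\theta)),\qquad\text{where }b(\theta):=N'b_0(\theta/N).
\]

\medskip
\textit{Step 2. Two blow-ups agree.}
The point $x_0=e_U(0)$ is a repelling fixed point of $P$. Let $P^{-n}$ be the inverse branch fixing $x_0$, and let $B_0$ be a small disk about $x_0$. Put $y_0=h_0(x_0)$, and for large $n$ put
\[
r_n=\sup\nolimits_{B_0}|h_0\circ P^{-n}-y_0|.
\]
Then $r_n\to0$. By Lemma \ref{lem:holes}(b), there is $m(n)$ such that $Q^{\circ m(n)}$ is univalent on $B(y_0,2r_n)$ and $r_n|(Q^{\circ m(n)})'(y_0)|\asymp1$. The maps $(h_0\circ P^{-n}-y_0)/r_n$ are normalized embeddings of the concentric disk $2B_0$ with bounded dilatation. Together with Koebe's theorem, this shows that a subsequence of
\[
\varphi_n:=Q^{\circ m(n)}\circ h_0\circ P^{-n}
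\]
converges on $B_0$ to a quasiconformal embedding.

For consecutive indices $n_1<n_2$ of this subsequence, the maps $\varphi_{n_2}^{-1}\circ\varphi_{n_1}$ are local symmetries of $J(f)$ on a fixed neighborhood of $x_0$. They have bounded dilatation and converge to the identity. By Corollary \ref{cor:trivial}(a), we can fix $n_1<n_2$ such that $\varphi_{n_2}^{-1}\circ\varphi_{n_1}$ is trivial at $x_0$.

\medskip
\textit{Step 3. Continuation along the boundary.}
For $i=1,2$ and $\theta\in\R$, consider the germ at $e_U(\theta)$ given by
\[
\varphi_{i,\theta}:=Q^{\circ m(n_i)}\circ h_{\theta/d^{n_i}}\circ P^{-n_i},
\]
where now the inverse branch takes $e_U(\theta)$ to $e_U(\theta/d^{n_i})$. Let $\Theta$ be the set of $\theta$ such that the two germs have the same value at $e_U(\theta)$ and $\varphi_{2,\theta}^{-1}\circ\varphi_{1,\theta}$ is trivial there. By Step 2, we have $0\in\Theta$.

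Let $\theta_0\in\overline\Theta$. For each $i$, the germs $\varphi_{i,\theta}$ with $\theta$ near $\theta_0$ are germs of a single embedding. By continuity, these two embeddings have the same value at $e_U(\theta_0)$. So $\varphi_{2,\theta_0}^{-1}\circ\varphi_{1,\theta_0}$ is a local symmetry near $e_U(\theta_0)$, and it is trivial at $e_U(\theta)$ for all $\theta\in\Theta$ near $\theta_0$. By Corollary \ref{cor:trivial}(b), the set $\Theta$ contains a neighborhood of $\theta_0$. Therefore $\Theta=\R$.

\medskip
\textit{Step 4. Solving the functional equation.}
By Step 3, the continuous function
\[
(d')^{m(n_1)}\,b(\theta/d^{n_1})-(d')^{m(n_2)}\,b(\theta/d^{n_2})
\]
takes integer values on $\R$, so it is constant. Put $\widetilde b=b-b(0)$ and $q=d^{n_2-n_1}\geq2$. Then $\wid!ilde b(q\theta)=\mu\,\widetilde b(\theta)$ for a constant $\mu>0$. Since $\widetilde b(\theta)-N'\theta/N$ is bounded, we have $\mu=q$, and
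\[
\widetilde b(\theta)=\lim_{j\to\infty}q^{-j}\,\widetilde b(q^j\theta)=N'\theta/N.
\]
This says that $b_0(\theta)=\theta+b_0(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
By Theorem \ref{thm:Bonk}(b) and the reduction at the start of this section, we may assume that the given map is the restriction of a $K$-quasiconformal map $h$ of $\EC$. By Lemma \ref{lem:infinity}, it fixes $\infty$. By Lemma \ref{lem:rotation}, for each hole $V$ the boundary map $h|_{\partial V}$ extends to a conformal map $V\to h(V)$.

Enumerate the holes, and let $h_j$ be obtained from $h$ by using these conformal maps in the first $j$ holes. Quasicircles are removable for quasiconformal homeomorphisms, so each $h_j$ is $K$-quasiconformal. The maps $h_j$ converge to a $K$-quasiconformal map $H$ which equals $h$ on $\hJ(f)$ and is conformal in every hole. The derivatives of $H$ and $h$ agree almost everywhere on $J(f)$. By Theorem \ref{thm:conformal}, we have $\overline\partial H=0$ almost everywhere in $\C$. Hence $H$ is affine.
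\end{proof}

\subsection{Classification of the carpets}

Let $\MA$ be the set of complex affine maps taking $J(f)$ onto $J(g)$. The translates of a Fatou disk by $2\pi\Z$ are mapped by any $\Lambda\in\MA$ to Fatou disks of equal radii. By Lemma \ref{lem:disks}(a) these lie in a horizontal strip, so the derivative $\Lambda'$ is real. Moreover,
\begin{equation}\label{equ:ratio}
|\Lambda'|=\iota_g(\C)/\iota_f(\C)\qquad\text{for all }\Lambda\in\MA.
\end{equation}

\begin{lem}\label{lem:descend}
For every $\Lambda\in\MA$ there is a unique $\Lambda_1\in\MA$ with $g\circ\Lambda=\Lambda_1\circ f$.
\end{lem}

\begin{proof}
Let $\phi$ be a branch of $f^{-1}$ on a right half-plane which contains no critical value, and put $\Psi=g\circ\Lambda\circ\phi$. As $w\to\infty$, the imaginary parts of $\phi(w)$ and $\Lambda(\phi(w))$ tend to infinity in modulus. Let $\nu$ and $\nu'$ be the exponents in \eqref{equ:asymp} for $f$ and $g$ in the corresponding directions. Then
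\[
\Psi'(w)=c\,w^{\gamma-1}(1+o(1)),\qquad\text{where }c\neq0\text{ and }\gamma=\Lambda'\nu'/\nu>0.
\]
Let $B_0$ be a Fatou disk of $f$. For large $k$, the set $\Psi(B_0+2\pi k)$ contains a Fatou disk of $g$ with radius $\asymp k^{\gamma-1}$. Hence $\gamma\leq1$. The same argument for $\Lambda^{-1}$, in the same two directions, gives $1/\gamma\leq1$. So $\gamma=1$, and by Lemma \ref{lem:disks}(a) these Fatou disks lie in a horizontal strip.

Consequently there are integers $l_k$ such that a subsequence of
\[
\Psi_k(w):=\Psi(w+2\pi k)-2\pi l_k
\]
converges locally uniformly on $\C$ to an affine map $\Lambda_0$. The maps $\Psi_k$ and their inverses respect the Julia sets, so $\Lambda_0\in\MA$. Thus the conformal maps $\Lambda_0^{-1}\circ\Psi_k$ are local symmetries of $J(f)$ which converge to the identity. By Corollary \ref{cor:trivial}, one of them fixes an arc pointwise, and so it is the identity. Hence $\Psi$ is the restriction of some $\Lambda_1\in\MA$. The equation $g\circ\Lambda=\Lambda_1\circ f$ holds on an open set, and therefore on $\C$. Uniqueness is clear.
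\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
A similarity conjugating $f^{\circ n}$ to $g^{\circ n}$ takes $\hJ(f)$ quasisymmetrically onto $\hJ(g)$. Conversely, suppose that the carpets are quasisymmetrically equivalent. By Theorem \ref{thm:rigid}, after replacing $g$ by its mirror image if necessary, we have $\MA\neq\emptyset$.

By Theorem \ref{thm:group}, the set $\MA$ is finite modulo the addition of constants in $2\pi\Z$. Since $g$ has period $2\pi$, the self-map $\Lambda\mapsto\Lambda_1$ of $\MA$ given by Lemma \ref{lem:descend} has finite image. So it has a periodic point $\Lambda$, of period $n$ say. Then $g^{\circ n}\circ\Lambda=\Lambda\circ f^{\circ n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sine}]
Let $f(z)=k\pi\sin^dz$ and $g(z)=k'\pi\sin^{d'}z$ have quasisymmetrically equivalent Julia sets. Both functions are real, so $\MA\neq\emptyset$ by Theorem \ref{thm:rigid}. Take $\Lambda,\Lambda_1\in\MA$ with $g\circ\Lambda=\Lambda_1\circ f$.

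The map $\Lambda$ takes the critical points of $f$ onto those of $g$ and preserves local degrees. Both critical sets equal $\frac\pi2\Z$, and the sets of local degrees are $\{2,d\}$ and $\{2,d'\}$. Hence $|\Lambda'|=1$ and $d=d'$. By \eqref{equ:ratio}, the map $\Lambda_1$ is an isometry, and it takes the critical values of $f$ onto those of $g$. The set of critical values of $f$ has diameter $k\pi$ for even $d$ and $2k\pi$ for odd $d$. Therefore $k=k'$.
\end{proof}

\end{document}
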